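\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1. #2.}\par\smallskip}

\title{A converse to the martingale approximation method\\ for the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the ergodic stationary sequences whose partial sums can be approximated by a martingale with stationary differences, when no filtration is prescribed. Such a martingale exists if and only if the central limit theorem holds and the discretized sums over consecutive blocks have asymptotically maximal Kolmogorov--Sinai entropy. The martingale can then be chosen with independent two-valued differences, on the original probability space. It follows that the conditional central limit theorem implies a martingale approximation, and that its functional form implies an approximation in the maximal norm. For strongly mixing sequences, the central limit theorem is equivalent to a martingale approximation, whatever the mixing rate.
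\end{abstract}

\section{Introduction and results}

This paper determines how far the method of martingale approximation reaches. The answer is a condition on the law of the partial sums alone. It gives a converse to the usual transfer argument: every ergodic sequence that satisfies the conditional central limit theorem has a martingale approximation.

Let $T$ be an invertible, ergodic, measure preserving transformation of a standard probability space $(\Omega,\F,\P)$. For an integrable variable $X_0$, put $X_k=X_0\circ T^k$ and $S_n=X_0+\dots+X_{n-1}$. A \emph{filtration} is a non-decreasing sequence of $\sigma$-fields of the form $\F_k=T^{-k}\F_0$. A \emph{stationary martingale} is a sequence $M_n=D_0+\dots+D_{n-1}$, where the $D_k=D_0\circ T^k$ are square-integrable martingale differences for some filtration. An \emph{extension} is an ergodic system having $(\Omega,T)$ as a factor; variables on $\Omega$ are also regarded as variables on the extension. We write $\gamma$ for the standard normal law and $\Phi$ for its distribution function.

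Gordin \cite{G} proved the central limit theorem (CLT) by finding a stationary martingale with
\begin{equation}\label{MA}
\E(S_n-M_n)^2=o(n).
\end{equation}
The functional CLT follows in the same way from
\begin{equation}\label{MAX}
\E\max_{k\le n}(S_k-M_k)^2=o(n).
\end{equation}
For a filtration fixed in advance, criteria for \eqref{MA} were found by Dedecker, Merlev\`ede and Voln\'y \cite{DMV} and by Zhao and Woodroofe \cite{ZW}. Gordin and Peligrad \cite{GP} posed the problem of characterizing the sequences whose functional CLT can be obtained by this method. They solved it for a fixed filtration to which $(X_k)$ is adapted, by giving a necessary and sufficient condition for \eqref{MAX}.

In that setting, \eqref{MA} implies the \emph{conditional CLT} of Dedecker and Merlev\`ede \cite{DM}: for some $\sigma\ge0$ and every continuous $\varphi$ of at most quadratic growth,
\begin{equation}\label{CCLT}
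\E\bigl(\varphi(S_n/\sqrt n)\mid\F_0\bigr)\longrightarrow\int\varphi(\sigma x)\,\gamma(dx)\quad\text{in }\mathbb L_1 .
\end{equation}
Likewise, \eqref{MAX} implies the \emph{conditional functional CLT}. This is \eqref{CCLT} with $S_n$ replaced by the polygonal line $S_n(\cdot)\in C[0,1]$ through the points $(k/n,S_k)$, and $\gamma$ replaced by Wiener measure. For a fixed filtration the converses are false (see \cite{ZW} and Remark~\ref{rot}). Wu and Woodroofe \cite{WW} recover an approximation from the conditional CLT by letting the martingale depend on $n$.

These results leave open whether a single stationary martingale exists for some other filtration. The functional CLT alone does not guarantee one. Indeed, it holds for suitable functions on every aperiodic system \cite{V} (see also \cite{BD,KV}), while a system of zero entropy carries no non-zero stationary martingale. We show that entropy is the only obstruction, provided that it is measured at the scale of the CLT.

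We allow any norming $b_n>0$ that is regularly varying with index $1/2$, and we consider the approximation
\begin{equation}\label{PA}
\frac{S_n}{b_n}-\frac{M_n}{\sqrt n}\longrightarrow0\quad\text{in probability},\qquad \E D_0^2=1 .
\end{equation}
Let $\Pi$ be a partition of $\R$ into finitely many non-degenerate intervals, and put $H_\gamma(\Pi)=-\sum_{J\in\Pi}\gamma(J)\log\gamma(J)$. Let $\Pi_n$ be the partition of $\Omega$ into the sets $\{S_n/b_n\in J\}$, $J\in\Pi$. The Kolmogorov--Sinai entropy $h(T^n,\Pi_n)$ is the entropy rate of the sequence of discretized block sums
\[
Y_l^n=(X_{ln}+\dots+X_{(l+1)n-1})/b_n,\qquad l\in\Z .
\]
Our condition is
\begin{equation}\label{E}
S_n/b_n\Rightarrow\gamma\qquad\text{and}\qquad h(T^n,\Pi_n)\to H_\gamma(\Pi)\quad\text{for every }\Pi .\tag{E}
\end{equation}
Under the CLT one always has $\limsup_n h(T^n,\Pi_n)\le H_\gamma(\Pi)$, so \eqref{E} asks for the largest possible entropy. Below, $h(T)$ is the entropy of $T$ and $H(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)$.

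\begin{theorem}\label{T1}
Let $X_0$ be integrable and let $(b_n)$ be regularly varying with index $1/2$. The following statements are equivalent.
\begin{itemize}
\item[\rm(a)] On some extension there is a stationary martingale satisfying \eqref{PA}.
\item[\rm(b)] Condition \eqref{E} holds.
\item[\rm(c)] On some extension, \eqref{PA} holds with independent standard normal variables $D_k=D_0\circ T^k$.
\item[\rm(d)] We have $h(T)>0$, and for every $\theta\in(0,1)$ with $H(\theta)<h(T)$ there is a set $A\in\F$ of probability $\theta$ such that the sets $T^{-k}A$, $k\in\Z$, are independent and \eqref{PA} holds with
\[
D_0=(\mathbf 1_A-\theta)/\sqrt{\theta(1-\theta)} .
\]
\end{itemize}
\end{theorem}

Thus a CLT that can be proved by martingale approximation can also be reduced to the de Moivre--Laplace theorem, without leaving the given system. Statement (d) is a form of Sinai's factor theorem \cite{Si} in which the Bernoulli factor follows prescribed partial sums. In the square-integrable case we obtain the following result.

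\begin{theorem}\label{T2}
Let $X_0\in\mathbb L_2$, $\sigma>0$ and $b_n=\sigma\sqrt n$.
\begin{itemize}
\item[\rm(i)] A stationary martingale with $\E D_0^2=\sigma^2$ satisfying \eqref{MA} exists on some extension if and only if \eqref{E} holds and $\E S_n^2/n\to\sigma^2$.
\item[\rm(ii)] A stationary martingale with $\E D_0^2=\sigma^2$ satisfying \eqref{MAX} exists on some extension if and only if \eqref{E} holds, $S_n(\cdot)/\sqrt n$ is tight in $C[0,1]$, and $\max_{k\le n}S_k^2/n$ is uniformly integrable.
\end{itemize}
In both cases the martingale can be chosen on $\Omega$, with independent two-valued differences.
\end{theorem}

\begin{corollary}\label{C}
Let $(X_k)$ be square integrable and adapted to a filtration. If the conditional CLT holds, then \eqref{MA} holds for a stationary martingale on $\Omega$ with independent differences. If the conditional functional CLT holds, then so does \eqref{MAX}.
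\end{corollary}

The filtration of the martingale we construct is that of its own differences. As in Gordin's original paper, $(X_k)$ is not required to be adapted to it. We make no claim about rates.

Couplings of dependent sums with independent ones are classical; see \cite{BP,MR,BLW}. Those couplings are built on an enlarged space and are not jointly stationary, so they do not give approximations in Gordin's sense. We are not aware of an earlier proof of (c) or (d) for general stationary martingales.

The difficulty is that \eqref{E} gives a separate coupling at each scale, with no rate, while one stationary coupling must serve all scales. We expand $(X_k)$ in a random Haar basis whose law is shift invariant, and add a little noise to the coefficients. We then make them exactly Gaussian by conditional quantile transforms \cite{Ro}, from coarse scales to fine ones. The error at each scale is bounded by a relative entropy at that scale, so errors do not accumulate.

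Several ideas are borrowed. Step~1 uses Ornstein's argument that independent processes are finitely determined \cite{O}. The basis comes from a Cartesian tree \cite{Vu}, and random orders in entropy computations appear in \cite{K75}. Adding noise to pass from transport distance to entropy is a known device (see \cite{PW}). Step~4 is a stationary version of the dyadic scheme of Koml\'os, Major and Tusn\'ady \cite{KMT}.

Besides standard facts on entropy and regular variation, we use three results. Here $\KL$ denotes relative entropy and, for a partition $\mathcal R$, $\mathcal R_\Z$ is the $\sigma$-field generated by all its iterates.

\begin{itemize}
\item Talagrand's inequality \cite{Ta}. If $Z$ has law $\mu$ and continuous distribution function $F$, then
\begin{equation}\label{Tal}
\E\bigl(Z-\Phi^{-1}(F(Z))\bigr)^2\le2\KL(\mu\,|\,\gamma).
\end{equation}

\item The relative Sinai theorem \cite{Th,O75}. Let $T$ be ergodic and let $\A$ be an invariant $\sigma$-field of finite entropy $h(T,\A)$. Every finite probability vector of entropy less than $h(T)-h(T,\A)$ is the distribution of a partition $\mathcal R$ whose iterates are independent, with $\mathcal R_\Z$ independent of $\A$.

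\item Thouvenot's theorem on relative factors \cite{Th}; see also \cite{K84}. Let $\mathcal P$ be a finite partition of the direct product of a Bernoulli shift and an ergodic system of finite entropy, and let $\A$ be the $\sigma$-field of the latter. Then there is a finite partition $\mathcal R$ whose iterates are independent, such that $\mathcal R_\Z$ is independent of $\A$ and $\A\vee\mathcal P_\Z=\A\vee\mathcal R_\Z$.
\end{itemize}

In the last statement the Bernoulli shift may have infinite entropy. Indeed, $\mathcal P$ is then a limit in measure of partitions that involve only finite-valued Bernoulli factors, and Thouvenot's class of conditionally finitely determined processes is closed under such limits.

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

We write $\|Z\|_0=\E\min(|Z|,1)$. This functional is subadditive and metrizes convergence in probability. For a sequence $x=(x_i)_{i\in\Z}$, a finite interval $I\subset\Z$ and a finitely supported $e$, put $x(I)=\sum_{i\in I}x_i$ and $\langle e,x\rangle=\sum_ie(i)x_i$. We begin with two properties of \eqref{E}.

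\begin{lemma}\label{L}
{\rm(i)} Suppose that $(X_k)$ is adapted to a filtration $(\F_k)$ and that $\E(\varphi(S_n/b_n)\mid\F_{-1})\to\int\varphi\,d\gamma$ in $\mathbb L_1$ for every bounded Lipschitz $\varphi$. Then \eqref{E} holds.

{\rm(ii)} Let $(X_k)$ and $(X_k')$ be jointly stationary, with $S_n/b_n-S_n'/b_n'\to0$ in probability. If one of them satisfies \eqref{E} with its norming, then so does the other.
\end{lemma}

\begin{proof}
(i) Bounding $\mathbf 1_J$ above and below by Lipschitz functions gives $\P(S_n/b_n\in J\mid\F_{-1})\to\gamma(J)$ in probability for every interval $J$. The variables $Y_l^n$, $l<0$, are $\F_{-1}$-measurable. Hence
\[
H(\Pi_n\mid\F_{-1})\le h(T^n,\Pi_n)\le H(\Pi_n),
\]
and both bounds tend to $H_\gamma(\Pi)$.

(ii) Since $\gamma$ has no atoms, $S_n/b_n$ and $S_n'/b_n'$ lie in the same interval of $\Pi$ with probability tending to one. By Fano's inequality,
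\[
|h(T^n,\Pi_n)-h(T^n,\Pi_n')|\le H(\Pi_n\mid\Pi_n')+H(\Pi_n'\mid\Pi_n)\to0.\qedhere
\]
\end{proof}

In Steps 1--7 we assume \eqref{E}. Put
\[
\omega(t)=t+\sup_k\|tS_k/b_k\|_0,\qquad t>0 .
\]
By tightness, $\omega(t)\to0$ as $t\to0$. Regular variation gives $\max_{k\le tm}b_k/b_m\to\sqrt t$. Therefore, for fixed $t$ and all large $m$,
\begin{equation}\label{short}
\|X(J)/b_m\|_0+\|D(J)/\sqrt m\|_0\le\omega(2\sqrt t)\qquad\text{whenever }|J|\le tm,
\end{equation}
where $D$ is any centered i.i.d.\ sequence of variance one.

\step1{A Gaussian coupling at one scale}

We show that for each $m$ the sequence $X$ can be coupled with an i.i.d.\ standard normal sequence $W^m$ so that
\begin{equation}\label{W}
\lim_{m\to\infty}\ \sup_{|I|\le Km}\Bigl\|\frac{X(I)}{b_m}-\frac{W^m(I)}{\sqrt m}\Bigr\|_0=0\qquad\text{for every }K .
\end{equation}
These couplings need not be stationary.

Fix $\Pi$ and put $\pi=(\gamma(J))_{J\in\Pi}$. Let $\xi_l$ be the interval of $\Pi$ that contains $Y_l^n$, and let $p_l$ be the conditional law of $\xi_l$ given $(\xi_i)_{i<l}$. By \eqref{E},
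\[
\kappa_n:=\E\KL(p_l\,|\,\pi)=-h(T^n,\Pi_n)-\sum_{J\in\Pi}\P(\xi_0=J)\log\gamma(J)\longrightarrow0 .
\]
Take independent uniform variables $V_l$, independent of $X$. Define $\xi_l'$ as a function of $p_l$, $\xi_l$ and $V_l$ so that, given $(\xi_i,V_i)_{i<l}$, the pair $(\xi_l,\xi_l')$ is a maximal coupling of $p_l$ and $\pi$. Then the $\xi_l'$ are i.i.d.\ with law $\pi$, and $\P(\xi_l\ne\xi_l')\le\sqrt{\kappa_n/2}$ by Pinsker's inequality.

Draw $\Gamma_l$ from $\gamma$ conditioned on the interval $\xi_l'$, independently for different $l$. The $\Gamma_l$ are i.i.d.\ standard normal. Moreover, $\|Y_l^n-\Gamma_l\|_0$ is at most the sum of $\sqrt{\kappa_n/2}$, the largest length of a bounded interval of $\Pi$, and the $\gamma$-measure of the unbounded ones. Refining $\Pi$ slowly with $n$, we obtain couplings with $\sup_l\|Y_l^n-\Gamma_l\|_0\to0$.

Now fix an integer $\rho$ and let $n=[m/\rho]$. Choose an i.i.d.\ standard normal sequence $W$ with $W([ln,(l+1)n))=\sqrt n\,\Gamma_l$ for all $l$. For large $m$, an interval of length at most $\rho m$ is a union of at most $2\rho^2$ such blocks and two intervals of length less than $n$. Both $b_n/b_m$ and $\sqrt{n/m}$ tend to $\rho^{-1/2}$, so the blocks contribute $o(1)$ to the norm in \eqref{W}. By \eqref{short}, the other two intervals contribute at most $2\omega(2\rho^{-1/2})$. Letting $\rho$ tend to infinity slowly with $m$ gives \eqref{W}.

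\step2{A stationary Haar basis}

Let $(U_k)$, $(N_k)$ and $(\beta_k)$ be independent i.i.d.\ sequences, independent of $X$. Here $U_k$ is uniform on $(0,1)$, $N_k$ is standard normal, and $\beta_k$ takes the values $1$ and $0$ with probabilities $\theta$ and $1-\theta$. We work on the product of $\Omega$ with this Bernoulli shift, which is an extension. We still write $T$ for its transformation.

For $k\in\Z$, let $k^-<k<k^+$ be the nearest indices on each side at which $U$ is smaller than $U_k$. Put
\[
I_k^-=[k^-,k),\quad I_k^+=[k,k^+),\quad I_k=I_k^-\cup I_k^+,\quad L_k=|I_k^-|,\quad R_k=|I_k^+|,
\]
\[
e_k=\sqrt{\frac{L_kR_k}{L_k+R_k}}\,\Bigl(\frac{\mathbf 1_{I_k^-}}{L_k}-\frac{\mathbf 1_{I_k^+}}{R_k}\Bigr).
\]
Given $U_k=u$, the lengths $L_k$ and $R_k$ are independent geometric variables with mean $1/u$.

Define the level of $k$ by $\lev(k)=j$ if $2^{-j-1}<U_k\le2^{-j}$. The \emph{$j$-cells} are the intervals $[k,k')$, where $k<k'$ are consecutive indices of level at least $j$. The $0$-cells are single points. Let $Q_j$ be the operator of averaging over $j$-cells.

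Start from a $j$-cell and cut it at its indices of lower level, in increasing order of $U_k$. The cut at $k$ splits the current interval $I_k$ into $I_k^-$ and $I_k^+$. Hence the $e_k$ are orthonormal and
\begin{equation}\label{Haar}
Q_ix-Q_jx=\sum_{k:\ i\le\lev(k)<j}\langle e_k,x\rangle e_k,\qquad i<j .
\end{equation}
Almost surely, $Q_j\to0$ strongly on $\ell^2(\Z)$, so $(e_k)$ is an orthonormal basis.

Put $\ell_j=b_{2^j}2^{-j/2}$, so that $\ell_{j+1}/\ell_j\to1$. The normalized coefficients
\[
c_k=\langle e_k,X\rangle/\ell_{\lev(k)}
\]
form a stationary sequence. Write $\P_j$ and $\E_j$ for probability and expectation given $\lev(0)=j$, an event of probability $2^{-j-1}$.

For each $j$, take the coupling \eqref{W} with $m=2^j$, independently of $(U,N)$, and put $w_k^j=\langle e_k,W^{m}\rangle$. Given $U$, the $w_k^j$, $k\in\Z$, are i.i.d.\ standard normal. We claim that for each fixed $r\ge0$,
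\begin{equation}\label{eps}
\varepsilon_{j,r}:=\sup_k\E\bigl(\min(|c_k-w_k^j|,1)\bigm|\lev(k)=j+r\bigr)\longrightarrow0\quad\text{as }j\to\infty .
\end{equation}
Indeed, given $\lev(k)=j+r$, the ratios $L_k/m$ and $R_k/m$ lie in $[1/K,K]$ with probability close to one when $K$ is large, uniformly in $j$. On that event, $\langle e_k,X\rangle/\ell_j-w_k^j$ is a linear combination of the two variables $X(I_k^\pm)/b_m-W^m(I_k^\pm)/\sqrt m$, with coefficients bounded by $\sqrt K$. So \eqref{eps} follows from \eqref{W} and $\ell_{j+r}/\ell_j\to1$. In particular, the laws of $c_0$ under $\P_j$ are tight.

\step3{Gaussian coefficients at all scales}

We construct a sequence $G_k=G_0\circ T^k$, depending only on $(X,U,N)$, which is i.i.d.\ standard normal given $U$ and satisfies
\begin{equation}\label{cG}
\E_j\min(|c_0-G_0|,1)\longrightarrow0\quad\text{as }j\to\infty .
\end{equation}

By \eqref{eps} and dominated convergence, $\eta_j=\sum_{r\ge0}2^{-r/2}\varepsilon_{j,r}\to0$. Choose $\delta_j\in(0,1)$ decreasing to $0$ so slowly that
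\begin{equation}\label{delta}
\delta_{j+1}^4\ge2^{-1/2}\delta_j^4\qquad\text{and}\qquad\eta_j/\delta_j^4\to0 .
\end{equation}
For $k$ of level $i$, let $\bar c_k$ be the point of $[-1/\delta_i,1/\delta_i]$ nearest to $c_k$, and set
\[
Z_k=\sqrt{1-\delta_i^2}\;\bar c_k+\delta_iN_k .
\]
Let $\mathcal H_k$ be generated by the whole sequence $U$ and by the variables $Z_l\mathbf 1_{\{U_l<U_k\}}$, $l\in\Z$. Let $\mu_k$ be the conditional law of $Z_k$ given $\mathcal H_k$, with versions chosen so that $\mu_k=\mu_0\circ T^k$. Since $N_k$ is independent of $\mathcal H_k$ and $X$ jointly, $\mu_k$ has a continuous distribution function $F_k$. Define
\[
G_k=\Phi^{-1}(F_k(Z_k)).
\]
This variable is standard normal and independent of $\mathcal H_k$. On $\{U_l<U_k\}$, the variable $G_l$ is $\mathcal H_k$-measurable. Ordering any finite set of indices by the values of $U$, we see that the $G_k$ are independent given $U$. By \eqref{Tal},
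\begin{equation}\label{ZG}
\E\bigl((Z_0-G_0)^2\mid\mathcal H_0\bigr)\le2\KL(\mu_0\,|\,\gamma).
\end{equation}

To estimate the right-hand side, fix $j$ and an integer $p$. Let $\Lambda$ be the set of $k\in[-p,p]$ with $\lev(k)\ge j$. Let $\mathcal K_p$ be the relative entropy of the conditional law of $(Z_k)_{k\in\Lambda}$ given $U$, with respect to $\gamma^{\otimes\Lambda}$.

We first bound $\mathcal K_p$ from above. Given $U$, the law of $(Z_k)_{k\in\Lambda}$ is a mixture, over the law of $(X,W^{2^j})$, of products of normal laws with means $\sqrt{1-\delta_i^2}\,\bar c_k$ and variances $\delta_i^2$, where $i=\lev(k)$. Replacing $\bar c_k$ by $w_k^j$ in this mixture gives exactly $\gamma^{\otimes\Lambda}$. By joint convexity of relative entropy,
\[
\mathcal K_p\le\sum_{k\in\Lambda}\frac{\E\bigl((\bar c_k-w_k^j)^2\mid U\bigr)}{2\delta_{\lev(k)}^2}.
\]
For $k$ of level $i$, comparison with the truncation of $w_k^j$ gives
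\[
(\bar c_k-w_k^j)^2\le8\delta_i^{-2}\min(|c_k-w_k^j|,1)+2\delta_i^4(w_k^j)^6 .
\]
Taking expectations and using \eqref{delta}, we get
\begin{equation}\label{upper}
\frac{\E\mathcal K_p}{2p+1}\le\sum_{r\ge0}2^{-j-r-1}\bigl(4\delta_{j+r}^{-4}\varepsilon_{j,r}+15\delta_{j+r}^2\bigr)\le2^{-j-1}\bigl(4\eta_j\delta_j^{-4}+30\delta_j^2\bigr).
\end{equation}

For a lower bound, let $\mu_k^a$ be the conditional law of $Z_k$ given $U$ and those $Z_l$ with $U_l<U_k$ and $|l-k|\le a$. Expand $\mathcal K_p$ by the chain rule, in increasing order of $U_k$. The term of index $k$ involves conditioning on all $Z_l$ with $|l|\le p$ and $U_l<U_k$, since all these $l$ belong to $\Lambda$. Every term is non-negative. If $|k|\le p-a$, the term is at least $\E(\KL(\mu_k^a|\gamma)\mid U)$, by convexity. Stationarity now gives
\begin{equation}\label{lower}
\E\mathcal K_p\ge\bigl(2(p-a)+1\bigr)\,\E\bigl(\KL(\mu_0^a\,|\,\gamma)\,\mathbf 1_{\{\lev(0)\ge j\}}\bigr).
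\end{equation}

Combine \eqref{upper} and \eqref{lower}, and let $p\to\infty$ and then $a\to\infty$. By martingale convergence, $\mu_0^a\to\mu_0$ weakly, almost surely. Lower semicontinuity of relative entropy, Fatou's lemma and \eqref{ZG} yield
\[
\E_j(Z_0-G_0)^2\le8\eta_j\delta_j^{-4}+60\delta_j^2\longrightarrow0 .
\]
Since $c_0$ is tight under $\P_j$ and $\delta_j\to0$, we also have $\E_j\min(|Z_0-c_0|,1)\to0$. This proves \eqref{cG}.

\step4{Construction of the independent differences}

We construct two versions of a sequence $D_k=D_0\circ T^k$, one normal and one two-valued. Each is i.i.d., centered, of variance one, independent of $U$, and satisfies
\begin{equation}\label{cD}
\E_j\min\bigl(|c_0-\langle e_0,D\rangle|,1\bigr)\longrightarrow0\quad\text{as }j\to\infty .
\end{equation}

For the normal version, put $D_i=\sum_kG_ke_k(i)$. Given $U$, the series converges in $\mathbb L_2$ and the $D_i$ are i.i.d.\ standard normal, because $(e_k)$ is an orthonormal basis. Since $\langle e_0,D\rangle=G_0$, \eqref{cD} is \eqref{cG}.

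For the two-valued version, suppose that $s$ out of $L+R$ points are marked uniformly at random. Let $q(L,R,s,g)$ be the quantile of order $\Phi(g)$ of the number of marks among the first $L$ points. Marking one more point increases this number by $0$ or $1$, so
\begin{equation}\label{mono}
q(L,R,s,g)\le q(L,R,s+1,g)\le q(L,R,s,g)+1 .
\end{equation}

For each $j$, define $\zeta^j\in\{0,1\}^\Z$ as follows. Give each $j$-cell $J$ a total of $\beta(J)$ marks. Then perform the cuts at the indices $k$ of level less than $j$, in increasing order of $U_k$ within each cell. If $I_k$ has $s$ marks, give $q(L_k,R_k,s,G_k)$ of them to $I_k^-$ and the rest to $I_k^+$. Let $\zeta_i^j$ be the number of marks that reach the point $i$. Given $U$, the initial totals are independent binomial variables and each split is hypergeometric given the earlier ones. These are also the laws of the totals and splits of $\beta$. Hence, given $U$, the sequence $\zeta^j$ has the law of $\beta$.

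Let $j'>j$ and let $J$ be a $j$-cell. Inside $J$, the sequences $\zeta^j$ and $\zeta^{j'}$ arise from their totals by the same rule. By \eqref{mono}, one of them dominates the other on $J$, so they differ at exactly $|\zeta^j(J)-\zeta^{j'}(J)|$ points of $J$. Given $U$, both totals are binomial with parameters $|J|$ and $\theta$, so this number has conditional mean at most $\sqrt{|J|}$. If $J_0$ is the $j$-cell containing $0$, stationarity gives
\[
\P(\zeta_0^j\ne\zeta_0^{j'})=\E\Bigl(\frac1{|J_0|}\sum_{i\in J_0}\mathbf 1_{\{\zeta_i^j\ne\zeta_i^{j'}\}}\Bigr)\le\E|J_0|^{-1/2},
\]
which tends to $0$ as $j\to\infty$. Thus $\zeta_0^j$ converges in probability to a variable $\zeta_0$. The sequence $\zeta_k=\zeta_0\circ T^k$ has the law of $\beta$ given $U$, and it obeys the splitting rule at every index.

Put $D_k=(\zeta_k-\theta)/\sqrt{\theta(1-\theta)}$. With $L=L_0$, $R=R_0$ and $s=\zeta(I_0)$, we have
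\[
\langle e_0,D\rangle=\Bigl(\theta(1-\theta)\frac{LR}{L+R}\Bigr)^{-1/2}\Bigl(q(L,R,s,G_0)-\frac{Ls}{L+R}\Bigr).
\]
When $L,R\to\infty$ and $s/(L+R)\to\theta$, the hypergeometric law with this centering and scaling converges to $\gamma$ \cite{H}. Its quantile of order $\Phi(g)$ then converges to $g$, locally uniformly in $g$. Under $\P_j$, as $j\to\infty$, we have $L,R\to\infty$ and $s/(L+R)\to\theta$ in probability, while $G_0$ has law $\gamma$. Hence $\langle e_0,D\rangle-G_0\to0$ in probability, and \eqref{cD} follows from \eqref{cG}.

\step5{Sufficiency on the extension}

We show that both versions of $D$ satisfy \eqref{PA}. Let $m=2^j\le n<2m$, $I=[0,n)$ and $\Delta=X/\ell_j-D$. Since $b_n/(\ell_j\sqrt n)\to1$ and $S_n/b_n$ is tight, it is enough to prove that $\|\Delta(I)/\sqrt m\|_0\to0$. Fix an even integer $r\ge2$. For $j>r$, \eqref{Haar} gives
\begin{equation}\label{three}
\Delta(I)=\langle\mathbf 1_I-Q_{j-r}\mathbf 1_I,\Delta\rangle
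+\sum_{k:\ j-r\le\lev(k)<j+r}\langle e_k,\mathbf 1_I\rangle\langle e_k,\Delta\rangle
+\langle Q_{j+r}\mathbf 1_I,\Delta\rangle .
\end{equation}
Each of $X$ and $D$ is independent of $U$. We may therefore estimate their sums over $U$-measurable intervals by conditioning on $U$.

Only the $(j-r)$-cells containing $0$ and $n-1$ contribute to the first term of \eqref{three}. Such a cell $J$ contributes $\Delta(I\cap J)-|I\cap J|\,\Delta(J)/|J|$. Its mean length is at most $2^{1-r}m$, so its length exceeds $2^{-r/2}m$ with probability at most $2^{1-r/2}$. By \eqref{short}, for large $j$, the first term divided by $\sqrt m$ has $\|\cdot\|_0$ at most
\[
4\omega(2^{1-r/4})+2^{2-r/2}.
\]

Next let $J$ be the $(j+r)$-cell containing $0$. Outside an event of probability at most $2^{-r/2}+2^{1-r}$, we have
\begin{equation}\label{good}
I\subset[0,2^{r/2}m)\subset J\qquad\text{and}\qquad|J|\le2^{2r}m .
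\end{equation}
When \eqref{good} holds, the third term of \eqref{three}, divided by $\sqrt m$, equals
\[
\frac n{\sqrt{m|J|}}\Bigl(\frac{b_{|J|}}{\ell_j\sqrt{|J|}}\,\frac{X(J)}{b_{|J|}}-\frac{D(J)}{\sqrt{|J|}}\Bigr).
\]
Here $n/\sqrt{m|J|}\le2^{1-r/4}$, and $b_{|J|}\le2\ell_j\sqrt{|J|}$ for large $j$. So this expression, restricted to the event \eqref{good}, has $\|\cdot\|_0$ at most $\omega(2^{2-r/4})$.

Finally, when \eqref{good} holds, only indices $k\in J$ contribute to the middle term, and $|\langle e_k,\mathbf 1_I\rangle|\le\sqrt{2m}$. By stationarity, the middle term, divided by $\sqrt{2m}$ and restricted to this event, has $\|\cdot\|_0$ at most
\[
(2^{2r+1}m+1)\sum_{i=j-r}^{j+r-1}2^{-i-1}\,\E_i\min\Bigl(\Bigl|\frac{\ell_i}{\ell_j}c_0-\langle e_0,D\rangle\Bigr|,1\Bigr).
\]
For fixed $r$ this tends to $0$ as $j\to\infty$, by \eqref{cD} and the tightness of $c_0$.

Letting $n\to\infty$ and then $r\to\infty$ proves \eqref{PA}. In particular, (b) implies (c).

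\step6{Reduction to a factor of small entropy}

For a partition $\Pi$ with at least two intervals and large $n$, condition \eqref{E} gives $h(T)\ge h(T^n,\Pi_n)/n>0$. In particular, $T$ is aperiodic. We show that for every $\varepsilon>0$ there is a measurable $g$ on $\Omega$ such that
\[
X_0'=X_0+g\circ T-g
\]
is integrable and measurable with respect to an invariant $\sigma$-field $\A\subset\F$ with $h(T,\A)<\varepsilon$.

Write $X_0=\sum_{i\ge0}f_i$, where $f_0$ is the integer part of $X_0$ and, for $i\ge1$, $2^if_i\in\{0,1\}$ is the $i$th binary digit of the fractional part. Let $n_i=K(i+1)^2$, with $K\ge2$ an integer. By Alpern's form of Rokhlin's lemma \cite{Al}, there is a set $B_i$ whose return time $r_i$ takes only the values $n_i$ and $n_i+1$. Let $t_i\ge0$ be the first entrance time to $B_i$, and put
\[
g_i=\sum_{0\le k<t_i}f_i\circ T^k,\qquad f_i'=\mathbf 1_{B_i}\sum_{0\le k<r_i}f_i\circ T^k .
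\]
Then $f_i'=f_i+g_i\circ T-g_i$. For $i\ge1$, both $|g_i|$ and $|f_i'|$ are at most $2^{-i}(n_i+1)$. So $g=\sum g_i$ converges and $X_0'=\sum f_i'$ is integrable.

The variable $2^if_i'$ is integer valued and vanishes outside $B_i$. By Kac's formula, $\P(B_i)\le1/n_i$ and $\E|2^if_i'|\le a:=1+\E|X_0|$. Compare its law with the law that gives mass $1-1/n_i$ to $0$ and mass $(2n_i^2)^{-1}(1-1/n_i)^{|s|-1}$ to each integer $s\ne0$. Gibbs' inequality shows that the Shannon entropy of $f_i'$ is at most
\[
\bigl(2+2a+\log(2n_i^2)\bigr)/n_i .
\]
The sum of these bounds over $i$ is less than $\varepsilon$ when $K$ is large. We take for $\A$ the $\sigma$-field generated by all the $f_i'\circ T^k$.

\step7{Return to the original space}

Let $H(\theta)<h(T)$, and apply Step~6 with $\varepsilon$ so small that $H(\theta)+\varepsilon<h(T)$. Since $(S_n'-S_n)/b_n=(g\circ T^n-g)/b_n\to0$ in probability, $X'$ satisfies \eqref{E} by Lemma~\ref{L}(ii).

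Apply Steps 1--5 to $X'$ on the factor $\A$. We obtain, on the product of this factor with a Bernoulli shift, an i.i.d.\ sequence $\zeta_k=\zeta_0\circ T^k$ whose standardization satisfies \eqref{PA} for $S_n'$. Let $\mathcal P$ be the two-set partition defined by $\zeta_0$. By Thouvenot's theorem,
\[
\A\vee\mathcal P_\Z=\A\vee\mathcal R_\Z,
\]
where the iterates of $\mathcal R$ are independent and $\mathcal R_\Z$ is independent of $\A$. Comparing entropies gives
\[
H(\mathcal R)=h(T,\A\vee\mathcal P_\Z)-h(T,\A)\le H(\theta).
\]

On the original space $\Omega$ we have $h(T)-h(T,\A)>H(\theta)$. The relative Sinai theorem therefore provides a partition $\mathcal R'$ of $\Omega$ with the distribution of $\mathcal R$, whose iterates are independent, with $\mathcal R'_\Z$ independent of $\A$. The factors $\A\vee\mathcal R_\Z$ and $\A\vee\mathcal R'_\Z$ are isomorphic, by an isomorphism that is the identity on $\A$. Let $A\in\F$ be the image of $\{\zeta_0=1\}$. Then $(X_k',\mathbf 1_A\circ T^k)_k$ has the law of $(X_k',\zeta_k)_k$. So \eqref{PA} holds for $S_n'$, and hence for $S_n$. This proves that (b) implies (d).

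\step8{Necessity}

Each of (c) and (d) implies (a), with the filtration generated by the $D_k$. Assume (a). An ergodic stationary martingale satisfies the conditional CLT for its own filtration \cite{DM}. By Lemma~\ref{L}(i), the sequence $(D_k)$ satisfies \eqref{E} with norming $\sqrt n$. By Lemma~\ref{L}(ii), $(X_k)$ satisfies \eqref{E} with norming $b_n$. Theorem~\ref{T1} is proved.

\step9{Proof of Theorem \ref{T2}}

For a stationary martingale, $M_n(\cdot)/\sqrt n$ is tight and $\max_{k\le n}M_k^2/n$ is uniformly integrable (see \cite{DM}). The approximation \eqref{MAX} transfers both properties to $S_n$, and \eqref{MA} gives $\E S_n^2/n\to\sigma^2$. Together with Theorem~\ref{T1}, this proves necessity in (i) and (ii).

Conversely, let $M_n$ be $\sigma$ times a martingale given by Theorem~\ref{T1}(d), so that $(S_n-M_n)/\sqrt n\to0$ in probability. Under the conditions in (i), the CLT and the convergence of second moments make $S_n^2/n$ uniformly integrable, and \eqref{MA} follows. Under the conditions in (ii), the processes $(S_n(\cdot)-M_n(\cdot))/\sqrt n$ are tight and tend to $0$ in probability at each point of $[0,1]$. Their supremum norms therefore tend to $0$ in probability, and uniform integrability gives \eqref{MAX}.\qed

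\section{Applications}

\subsection{Application to the conditional central limit theorem}

\begin{proof}[Proof of Corollary \ref{C}]
Taking $\varphi(x)=x^2$ in \eqref{CCLT} gives $\E S_n^2/n\to\sigma^2$. In the functional case, $S_n(\cdot)/\sqrt n$ converges in law, and the test function $\varphi(x)=\|x\|_\infty^2$ shows that $\max_{k\le n}S_k^2/n$ is uniformly integrable. If $\sigma=0$, we may thus take $M_n=0$. If $\sigma>0$, condition \eqref{CCLT} on $\F_{-1}$ and apply Lemma~\ref{L}(i) to obtain \eqref{E} with $b_n=\sigma\sqrt n$. Theorem~\ref{T2} concludes the proof.
\end{proof}

\begin{remark}\label{rot}
The change of filtration cannot be avoided, as an example of the type considered in \cite{ZW} shows. Let $(\epsilon_k)$ be i.i.d.\ standard normal vectors in $\R^2$, generating the filtration $(\F_k)$. Let $v_k$ be the unit vector with argument $\log\log(k+3)$ for $k\ge0$, let $v_{-1}=0$, and put $X_0=\sum_{k\ge0}(v_k-v_{k-1})\cdot\epsilon_{-k}$. Then
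\[
S_n=\sum_{i=0}^{n-1}v_{n-1-i}\cdot\epsilon_i+\E(S_n\mid\F_{-1}),\qquad
\|\E(S_n\mid\F_{-1})\|_2^2=\sum_{k\ge0}|v_{n+k}-v_k|^2=o(n).
\]
So the conditional CLT holds with $\sigma=1$. On the other hand, every stationary martingale for $(\F_k)$ satisfies
\[
\E(S_n-M_n)^2\ge\sum_{k<n}\|v_k\cdot\epsilon_0-D_0\|_2^2 .
\]
Since $\max_{n/2\le k\le n}|v_k-v_n|\to0$, \eqref{MA} would force $v_n$ to converge, which it does not. The criteria of \cite{DMV,ZW,GP} therefore fail for $(\F_k)$, while Corollary~\ref{C} applies.
\end{remark}

\subsection{Application to mixing sequences}

Let $\alpha(n)$ be the supremum of $|\P(B\cap C)-\P(B)\P(C)|$ over $B\in\sigma(X_k,k\le0)$ and $C\in\sigma(X_k,k\ge n)$. The sequence is strongly mixing if $\alpha(n)\to0$. The system generated by such a sequence is ergodic, and we take it as $\Omega$.

\begin{proposition}\label{mix}
Let $(X_k)$ be stationary, integrable and strongly mixing, and let $(b_n)$ be regularly varying with index $1/2$. Then $S_n/b_n\Rightarrow\gamma$ if and only if \eqref{PA} holds for an i.i.d.\ sequence $D_k=D_0\circ T^k$, where $D_0$ is a centered function of $(X_k)_{k\in\Z}$.

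If $X_0\in\mathbb L_2$, $S_n(\cdot)/\sqrt n$ converges in law to a Brownian motion, and $\max_{k\le n}S_k^2/n$ is uniformly integrable, then \eqref{MAX} holds for a martingale with such differences.
\end{proposition}

\begin{proof}
Assume the CLT. Let $\F_k=\sigma(X_i,i\le k)$ and $m=[\sqrt n]$. Then $S_m/b_n\to0$ in probability. For bounded Lipschitz $\varphi$, the covariance inequality for strongly mixing variables gives
\[
\bigl\|\E\bigl(\varphi((S_n-S_m)/b_n)\mid\F_{-1}\bigr)-\E\varphi((S_n-S_m)/b_n)\bigr\|_1\le4\|\varphi\|_\infty\,\alpha(m).
\]
Hence Lemma~\ref{L}(i) applies and \eqref{E} holds. Both approximations follow from Theorems~\ref{T1} and~\ref{T2}. The converse is the CLT for i.i.d.\ variables.
\end{proof}

The assumption on $b_n$ is automatic when the CLT holds with $b_n\to\infty$ \cite[Theorem 18.1.1]{IL}. Proposition~\ref{mix} thus applies to the CLT of Merlev\`ede and Peligrad \cite{MP} and to Ibragimov's CLT for $\rho$-mixing sequences \cite{I}, in which the variance need not grow linearly. It also applies to every such CLT for an integrable function of a stationary aperiodic Harris chain. Tightness is a separate matter, since it does not follow from the CLT under mixing \cite{GV}.

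\subsection{Application to stationary couplings}

The sequences that satisfy \eqref{E} form a single class under stationary coupling.

\begin{proposition}
Let $(X_k)$ and $(X_k')$ be integrable ergodic stationary sequences, with normings $b_n$ and $b_n'$ that are regularly varying with index $1/2$. Suppose that $(X_k)$ satisfies \eqref{E}. Then $(X_k')$ satisfies \eqref{E} if and only if the two sequences have a jointly stationary coupling under which $S_n/b_n-S_n'/b_n'\to0$ in probability.
\end{proposition}

\begin{proof}
If the coupling exists, apply Lemma~\ref{L}(ii). If both sequences satisfy \eqref{E}, choose $\theta$ with $H(\theta)$ smaller than the entropies of both systems. Theorem~\ref{T1}(d) gives in each system a Bernoulli factor with parameter $\theta$. The relatively independent joining over this common factor is the required coupling.
\end{proof}

In particular, any two ergodic stationary martingales with the same variance can be coupled so that their differences are jointly stationary and $\E\max_{k\le n}(M_k-M_k')^2=o(n)$; the maximum is handled as in Step~9. Note also that an i.i.d.\ sequence is a martingale difference sequence in both directions of time. By Theorem~\ref{T1}, approximation by a stationary martingale and approximation by a stationary reverse martingale are therefore equivalent.

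\subsection{Application to Gaussian sequences}

For Gaussian sequences the criterion becomes spectral. Spectral densities are taken with respect to $dx/2\pi$ on $[-\pi,\pi]$, and $|B|$ denotes the measure of $B$ for this normalization.

\begin{proposition}\label{gauss}
Let $\Omega$ be the system generated by a centered stationary Gaussian sequence with spectral density $s$, and let $\sigma>0$. A stationary martingale with $\E D_0^2=\sigma^2$ satisfying \eqref{MA} exists if and only if
\begin{equation}\label{Leb}
n\int_{-1/n}^{1/n}|s(x)-\sigma^2|\,dx\longrightarrow0 .
\end{equation}
\end{proposition}

\begin{proof}
Assume \eqref{MA}, and let $\nu$ be the spectral measure of $X_0-D_0$. Then
\[
\nu([-1/n,1/n])\le Cn^{-2}\,\E(S_n-M_n)^2=o(1/n).
\]
For a Borel set $B\subset[-1/n,1/n]$, the triangle inequality for the spectral projection onto $B$ gives
\[
\Bigl|\Bigl(\int_Bs\,\frac{dx}{2\pi}\Bigr)^{1/2}-\sigma|B|^{1/2}\Bigr|\le\nu(B)^{1/2}=o(n^{-1/2}),
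\]
uniformly in $B$. Hence $\int_B(s-\sigma^2)\,dx=o(1/n)$ uniformly in $B$. Taking for $B$ the two parts of $[-1/n,1/n]$ on which $s>\sigma^2$ and $s\le\sigma^2$ gives \eqref{Leb}.

Conversely, realize $X$ as the image of an i.i.d.\ standard normal sequence $W$ under the filter with transfer function $\sqrt s$. Then $n^{-1}\E(S_n-\sigma W([0,n)))^2$ is the Fej\'er mean at $0$ of $(\sqrt s-\sigma)^2\le|s-\sigma^2|$. It tends to $0$ by \eqref{Leb} and Lebesgue's theorem. This gives \eqref{MA} on an extension, and hence on $\Omega$ by Theorem~\ref{T2}.
\end{proof}

\begin{remark}
The entropy part of \eqref{E} cannot be dropped, even on a Bernoulli shift. Take $s(x)=1+\frac12\sin(1/|x|)$. The Gaussian sequence with this density is a factor of an i.i.d.\ sequence, so it generates a Bernoulli system \cite{O}. The functions $t\mapsto\sin(n/|t|)$ tend to $0$ in the weak$^*$ topology of $\mathbb L_\infty(\R)$, so rescaling the Fej\'er kernel gives $\E S_n^2/n\to1$. Also $\E S_n^4\le Cn^2$. Hence the functional CLT holds and $\max_{k\le n}S_k^2/n$ is uniformly integrable. But \eqref{Leb} fails for every $\sigma$, so no filtration on any extension gives \eqref{MA}.
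\end{remark}

\end{document}
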